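\documentclass[a4paper,aps,prl,twocolumn,floats]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\avk}{\langle k \rangle}
\newcommand{\fluck}{\langle k^2 \rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Sharp bounds on the epidemic prevalence in scale-free networks
with degree correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Mean-field theory predicts that two-point degree correlations cannot
  restore an epidemic threshold when the second moment of the degree
  diverges. Here we treat the stochastic susceptible-infected-susceptible
  model without approximations and determine how far correlations can
  move the prevalence. For any degree exponent $\gamma>2$, minimum
  degree three and small spreading rate $\lambda$, the largest
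  prevalence over all two-point correlations is of order
  $\lambda^{\gamma-1}$. The smallest is of order $\lambda^{2\gamma-2}$
  divided by an explicit power of $\ln(1/\lambda)$. The prevalence
  exponents that a fixed network can have fill exactly the interval
  $[\gamma-1,2\gamma-3]$, and they are given by a mean-field equation
  in which the largest hubs are held infected. The threshold vanishes
  for all correlations if and only if the degree has no exponential
  moment. This condition remains sufficient in expanding networks with
  loops and correlations of any order.
\end{abstract}

\maketitle

Epidemic spreading is a standard example of a dynamical process whose
behavior is dictated by the topology of the underlying network
\cite{rmp}. In scale-free (SF) networks, with degree distribution
$P(k)\sim k^{-\gamma}$, the epidemic threshold $\lambda_c$ can vanish,
so that arbitrarily weak infections become endemic \cite{pv}. The
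quantity of practical interest is then the prevalence $\rho$, the
stationary fraction of infected nodes, and in particular the exponent
$\beta$ with which it goes to zero at small spreading rate,
$\rho=\lambda^{\beta+o(1)}$. Real networks also display assortative or
disassortative degree correlations \cite{newman,pvv}. It is therefore
important to know what can be predicted from $P(k)$ alone.

Bogu\~n\'a, Pastor-Satorras and Vespignani \cite{bpv} addressed this
question for the susceptible-infected-susceptible (SIS) model within
degree-based mean-field theory. They found that $2<\gamma\le3$ implies
$\lambda_c=0$ whatever the two-point correlations, and left
higher-order correlations open. Later work showed that this theory
misses the long-lived activity around hubs \cite{bbcs,cd}. In
\emph{uncorrelated} networks the stochastic model has $\lambda_c=0$
exactly when the degree has no exponential moment \cite{hd,bnns}.
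Mountford, Valesin and Yao \cite{mvy} determined its prevalence up to
constants, with $\beta=1/(3-\gamma)$ for $\gamma\le5/2$ and
$\beta=2\gamma-3$ for $\gamma>5/2$. Rigorous results also exist for
particular models with growth, geometry or communities
\cite{can,lmsv,ksv}. For general correlations, a null threshold beyond
$\gamma=3$ is supported by heuristic arguments \cite{bcp} and
simulations \cite{silva}. A recent theorem shows that a null
percolation threshold, as found in correlated networks with
$\fluck=\infty$ \cite{vm}, forces $\lambda_c=0$ \cite{jlm}.
Correlations are known to change percolation exponents \cite{gdm}, but
to our knowledge the range of their effect on the SIS prevalence has
not been determined.

In this paper we determine that range for the stochastic model. We
prove that \emph{two-point correlations can give the exponent $\beta$
any value in $[\gamma-1,2\gamma-3]$ and no other, and we find, up to
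constant factors, the largest and the smallest prevalence that they
allow at each small $\lambda$}. We also replace the condition
$\fluck=\infty$ of Ref.~\cite{bpv} by a necessary and sufficient one,
whose sufficiency extends to correlations of any order. The main
ingredient is a bound on the distances between hubs that follows from
detailed balance and holds uniformly in the correlations.

We consider distributions $P(k)$ with finite mean, supported on
$k\ge3$ as in Refs.~\cite{cd,mvy}, and write $q_k=kP(k)/\avk$.
Two-point correlations are specified by a \emph{kernel} $P(k'|k)$, that
is, a transition probability obeying detailed balance,
\begin{equation}
  q_kP(k'|k)=q_{k'}P(k|k').
  \label{db}
\end{equation}
We set $(\bP x)_k=\sum_{k'}P(k'|k)x_{k'}$. In the thermodynamic limit,
the Markovian network \cite{bp} with this kernel, seen from a random
node $o$, is a tree. The root $o$ has degree distribution $P$, and the
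children of a node of degree $k$ have independent degrees drawn from
$P(\cdot|k)$.

To allow for loops and higher-order correlations, we call
\emph{expanding network} an infinite, connected, locally finite random
graph, rooted at a node $o$ with degree distribution $P$, that has two
properties. First, for a fixed $h>0$, every finite set $Z$ of nodes has
at least $h|Z|$ neighbors outside $Z$. Second, the mass transport
principle holds: $\Ex\sum_yF(o,y)=\Ex\sum_yF(y,o)$ for every $F\ge0$
that does not depend on the labeling of the graph. This is the general
form of Eq.~(\ref{db}), and it holds in all local limits of finite
networks \cite{al}. Markovian networks are expanding with $h=1$
\cite{note_tree}.

In the SIS model an infected node recovers at rate one and transmits
along each link at rate $\lambda$. We represent these events by
independent Poisson recovery marks and transmission arrows. By duality
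\cite{liggett}, the prevalence $\rho(\lambda)$ reached from a fully
infected state equals the probability that an infection started at $o$
survives forever. This is also the probability that it reaches
arbitrarily large distances \cite{note_surv}. The threshold is
$\lambda_c=\inf\{\lambda:\rho(\lambda)>0\}$. Our first result is the
following.

\emph{(i) The threshold vanishes for every kernel if and only if
$\langle e^{\epsilon k}\rangle=\infty$ for all $\epsilon>0$. Under this
condition it vanishes in every expanding network.}

For the other results we assume $P(k)\asymp k^{-\gamma}$ at large $k$,
with $\gamma>2$, where $\asymp$ denotes equality up to constant
factors. We put $L=\ln(1/\lambda)$. The positive constants $c$ and $C$,
and the range of small $\lambda$ considered, depend on $P$ and $h$ but
\emph{not on the kernel}. Given $\mu$ and $K$, consider the equations
\begin{equation}
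  x_k=\begin{cases}\min\{1,\mu k(\bP x)_k\},& k<K,\\ 1,& k\ge K.\end{cases}
  \label{mf}
\end{equation}
These are the stationary equations of Ref.~\cite{bpv}, with a piecewise
linear saturation and with the hubs held infected. The right-hand side
is monotone in $x$. There is thus a maximal solution, and it dominates
every subsolution (a vector in $[0,1]$ for which the equations hold with
$\le$). For this solution let $R(\mu,K)=\sum_kP(k)x_k$.

\emph{(ii) For every kernel,}
\begin{equation}
  c\,R(\lambda/15,\,C\lambda^{-2}L^2)\le\rho(\lambda)\le
  R(2\lambda,\,\lambda^{-2}/4).
  \label{sandwich}
\end{equation}

\emph{(iii) For every kernel,}
\begin{equation}
  \gamma-1\le\liminf_{\lambda\to0}\frac{\ln\rho(\lambda)}{\ln\lambda}\le2\gamma-3.
  \label{range}
\end{equation}
\emph{For each $\beta$ in this interval some irreducible kernel has
$\rho=\lambda^{\beta+o(1)}$.}

\emph{(iv) The extremes over all kernels at a given $\lambda$ are
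$\sup\rho\asymp\lambda^{\gamma-1}$ and}
\begin{equation}
  \inf\rho\asymp\begin{cases}
    \lambda^{2\gamma-2}/L^{\gamma-1},&2<\gamma\le3,\\
    \lambda^{2\gamma-2}/L^{2\gamma-2},&\gamma>3.\end{cases}
  \label{inf}
\end{equation}
\emph{Moreover, every expanding network satisfies}
\begin{equation}
  c\,(\lambda/L)^{2\gamma-2}\le\rho(\lambda)\le C\lambda^{\gamma-1}.
  \label{universal}
\end{equation}

We begin the proofs with the survival of the infection on a chain of
hubs. The mechanism is well known \cite{bbcs,cd,mvy,hd,bkv}, but we need
a version that is uniform in the graph, which we call the chain lemma.
\emph{Suppose that every node of an infinite, connected, locally finite
graph is within distance $\ell\ge1$ of a hub, meaning a node of degree
at least $K$. If $\lambda$ is below an absolute constant and}
\begin{equation}
  \lambda^2K\ge2000\,\ell L,
  \label{chain}
\end{equation}
\emph{then an infection started at a hub survives with probability at
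least $1/12$.}

To prove it, take $K$ integer and give each hub a star formed by $K$ of
its neighbors. Consider the process restricted to one star, with $m$
infected leaves and center in state $\sigma\in\{0,1\}$. Put
$\theta=1+\lambda/4$, $m_0=\lambda K/4$ and $V=(2-\sigma)\theta^{-m}$.
The generator $\cL$ gives $\cL V/V=-\lambda m/4$ for $\sigma=0$, and
\[
  \cL V/V\le-\lambda^2(K-m)/5+\lambda m/4+1
\]
for $\sigma=1$. Both are at most $-1$ for $m_0/4\le m\le m_0$. Hence
$\cL V\le-V+K\theta^{-m_0}$ whenever $m\ge m_0/4$. Call the star
\emph{active} if $m\ge m_0/2$. Start from an active state, and let
$\zeta$ be the first time at which $m<m_0/4$. Then
\begin{align*}
  \Ex\,V(t\wedge\zeta)&\le2\theta^{-m_0/2}+tK\theta^{-m_0},\\
  \Ex[V(t);\zeta>t]&\le2\theta^{-m_0/2}e^{-t}+K\theta^{-m_0}.
\end{align*}
By Markov's inequality, the probability that $\zeta\le t$ or that the
star is not active at time $t$ is at most
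\begin{equation}
  2e^{-t}+(t+3)Ke^{-\lambda^2K/80}.
  \label{star}
\end{equation}
Furthermore, an infected hub activates its star in one unit of time with
probability at least $1/6$. Indeed, it stays infected with probability
$1/e$, and then each leaf ends up infected independently with
probability at least $\lambda/4$.

Now take a geodesic ray $v_0,v_1,\dots$ from the initial hub $y_0=v_0$,
and choose a hub $y_i$ within distance $\ell$ of $v_{i\ell}$. Each leaf
of $y_i$ is within $4\ell$ steps of $y_{i+1}$. An infection makes one
step in unit time with probability at least
$e^{-2}(1-e^{-\lambda})\ge\lambda^2$. An infected leaf of $y_i$ thus
activates the star of $y_{i+1}$ within time $5\ell$ with probability at
least $\lambda^{8\ell}/6$. Let $T=\lambda^{-9\ell}$ and suppose that the
star of $y_i$ is active at time zero. If $\zeta>T$, it makes
$\lfloor T/(10\ell)\rfloor$ such attempts before time $T/2$. Apply the
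bound (\ref{star}) to it, and to the star of $y_{i+1}$ after the first
success. By Eq.~(\ref{chain}), both stars are active at time $T$ with a
probability that tends to one as $\lambda\to0$, uniformly in $\ell$ and
$K$. This event uses only nodes within distance $4\ell$ of $v_{i\ell}$,
so indices differing by more than 8 involve disjoint regions. The active
stars at times $0,T,2T,\dots$ therefore dominate an oriented percolation
with fixed range of dependence and density close to one. Such a
percolation survives with probability at least $1/2$ \cite{durrett},
which proves the lemma.

Chains of hubs are present whatever the correlations. In an expanding
network, let $H$ be the set of nodes whose degrees belong to a given set
of values, all at least $K$. Let $P_H>0$ be its density, and put
\begin{equation}
  \ell=\lceil\ln(2/P_H)/\ln(1+h)\rceil.
  \label{ell}
\end{equation}
Let $S$ be the subgraph induced by the nodes within distance $\ell$ of
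$H$. A finite component $Z$ of $S$ is the $\ell$-neighborhood of
$Z\cap H$, so $|Z\cap H|\le(1+h)^{-\ell}|Z|$. Let each node of $Z\cap H$
send mass $1/|Z|$ to each node of $Z$. No node receives more than
$(1+h)^{-\ell}\le P_H/2$. By mass transport, \emph{given $o\in H$, the
component of $o$ in $S$ is infinite with probability at least $1/2$}.
The chain lemma applies to any infinite component. Hence
$\rho\ge P_H/24$ whenever Eq.~(\ref{chain}) holds.

Take for $H$ all the nodes of degree at least $K$. If the degree has no
exponential moment, then $\ell/K\to0$ along a sequence of values of $K$,
so Eq.~(\ref{chain}) can be met for every small $\lambda$. Conversely,
if there is an exponential moment, the uncorrelated kernel has
$\lambda_c>0$ \cite{bnns}. This proves (i). In the SF case
$\ell\le C\ln K$, and the choice $K=C\lambda^{-2}L^2$ gives the lower
bound in Eq.~(\ref{universal}).

For the upper bound, let $\rho_y$ be the survival probability from $y$
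in a given realization of the graph. One of the transmissions made by
$o$ before it recovers must start a surviving infection, so
$\rho_o\le\lambda\sum_{y\sim o}\rho_y$. Mass transport yields
\[
  \rho\le\lambda\,\Ex[k_o\rho_o]\le\frac\rho2+\lambda\sum_{k>1/(2\lambda)}kP(k).
\]
This completes Eq.~(\ref{universal}) and gives the first inequality in
Eq.~(\ref{range}).

We turn to (ii), starting with the lower bound. Fix
$k\ge K=C\lambda^{-2}L^2$ and take for $H$ the single class $k$. For
large $C$, the length (\ref{ell}) satisfies
$\lambda^2(k-1)\ge2000\ell L$. Given that the root has degree $k$,
symmetry among its branches shows that, with probability at least
$(k-1)/(2k)\ge1/3$, its component in $S$ is infinite even after a
prescribed branch is removed. The chain lemma still applies to what
remains, because the root can replace any hub of the removed branch.
Thus a node of degree $k\ge K$ sustains the infection forever in its own
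subtree with probability at least $c_1=1/36$.

A node of degree $k<K$ stays infected for a unit of time with
probability $1/e$. It then infects each child independently with
probability $1-e^{-\lambda}\ge\lambda/2$. Keep only these transmissions,
and stop at nodes of degree at least $K$, each of which is declared a
success with probability $c_1$. In this branching process, the
probability $s_k$ of a success or an infinite line is the maximal
solution of
\[
  s_k=e^{-1}\big\{1-[1-(1-e^{-\lambda})(\bP s)_k]^{k-1}\big\},\quad k<K,
\]
with $s_k=c_1$ for $k\ge K$. The right-hand side is at least
$\frac15\min\{1,\lambda k(\bP s)_k/3\}$. So if $x$ solves
Eq.~(\ref{mf}) with $\mu=\lambda/15$, then $c_1x$ is a subsolution and
$s\ge c_1x$. This is the lower bound in Eq.~(\ref{sandwich}).

For the upper bound we use an estimate of the kind given in
Ref.~\cite{mvy}. On a tree with distance $d$, an infection started at
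$y$ reaches $z$ through nodes of degree at most $\lambda^{-2}/4$ with
probability
\begin{equation}
  \Pr(y\to z)\le(2\lambda)^{d(y,z)}.
  \label{path}
\end{equation}
Indeed, $g(y)=(2\lambda)^{d(y,z)}$ obeys
$\lambda\sum_{y'\sim y}g(y')\le g(y)$ at such nodes $y\ne z$. It
therefore bounds the mean number of arrivals at $z$ of the dominating
branching random walk.

Let $x$ be the maximal solution for $\mu=2\lambda$ and
$K=\lambda^{-2}/4$, and let $\cF=\{k:x_k=1\}$. Put
$U_{kk'}=2\lambda kP(k'|k)$ for $k\notin\cF$, and $U_{kk'}=0$ otherwise,
so that $x=1_\cF+Ux$. By Eq.~(\ref{path}), the probability of ever
infecting a node with degree in $\cF$, from a root of degree $k$, is at
most $\sum_{n\ge0}(U^n1_\cF)_k\le x_k$. The probability of reaching
depth $n$ through nodes with degrees outside $\cF$ is at most
$(U^n1_{\cF^c})_k$. The restriction of $U$ to the finite set $\cF^c$ has
spectral radius below one. Otherwise, adding to $x$ a small multiple of
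a nonnegative Perron vector would give a larger subsolution. The second
probability therefore tends to zero, and (ii) follows.

Write $R(\lambda)=R(2\lambda,\lambda^{-2}/4)$. Since $R(\mu,K)$
increases with $\mu$ and decreases with $K$, Eq.~(\ref{sandwich})
implies $cR(c\lambda/L)\le\rho(\lambda)\le R(\lambda)$. Thus
$\ln\rho/\ln\lambda$ and $\ln R/\ln\lambda$ have the same lower and
upper limits, and it suffices to prove (iii) for $R$.

Fix a kernel and a large $K$. Let $H$ consist of the classes in
$[K,2K]$, with $q_H=\sum_{k\in H}q_k\asymp K^{2-\gamma}$. Define
$n_m=mP(H|m)$, the mean number of neighbors in $H$ of a node of degree
$m$, and $e_m=q_mP(H|m)$. Detailed balance gives $\sum_me_m=q_H$. For a
large constant $J$, the classes $m>JK$ contribute at most half of this
sum. Sort the other classes into the group with $n_m\le2$ and the groups
with $n<n_m\le2n$, for $n=2,4,8,\dots$ below $JK$. Some group $\cM$ has
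weight
\[
  \Omega=\sum_{m\in\cM}e_m\ge c\,q_H/\ln K .
\]
If $\cM$ is the first group, choose $\lambda=K^{-1/2}$. Then $x=1$ on
$H$ and $x_m\ge2\lambda n_m$ on $\cM$, whence
$R(\lambda)\ge2\lambda\avk\Omega$.

Otherwise, regard $H$ and $\cM$ as the two sides of a bipartite graph
with weights $q_kP(m|k)$. Repeatedly delete any $k$ whose remaining
weight is below $q_k\Omega/(4q_H)$, and any $m$ whose remaining weight
is below $e_m/4$. At most $\Omega/2$ is lost in total. The remaining
sets $H'$ and $\cM'$ satisfy
\[
  P(\cM'|k)\ge c/\ln K,\qquad mP(H'|m)\ge n/4
\]
for $k\in H'$ and $m\in\cM'$. Choose $\lambda=C(nK)^{-1/2}\ln K$ with
$C$ large. The vector equal to $1$ on $H'$, to $\min\{1,\lambda n/2\}$
on $\cM'\setminus H'$ and to zero elsewhere is then a subsolution. Since
$P(m)=\avk e_m/n_m$ and $\lambda n\le C\sqrt J\ln K$, we obtain
\[
  R(\lambda)\ge c\,\Omega\min\{1/n,\lambda\}\ge c\,\lambda\Omega/\ln K .
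\]
In both cases $\lambda\to0$ as $K\to\infty$, and
$K\le\lambda^{-2+o(1)}$. Hence $R(\lambda)\ge\lambda^{2\gamma-3+o(1)}$
along this sequence, which completes Eq.~(\ref{range}).

All our extremal examples come from one family of kernels. Fix $D$ such
that $Q=\sum_{m\le D}q_m\ge1/2$. Call a node \emph{small} if its degree
is at most $D$, and \emph{large} otherwise. A large node of degree $k$
keeps a fraction $w_k$ of its links in its own class and sends the rest
to small nodes. For $k>D$ and $m,m'\le D$ we thus set
\begin{equation}
  \begin{aligned}
    P(k|k)&=w_k,&P(m|k)&=(1-w_k)q_m/Q,\\
    P(m'|m)&=\kappa q_{m'}/Q,&P(k|m)&=(1-w_k)q_k/Q,
  \end{aligned}
  \label{family}
\end{equation}
where $\kappa\in[0,1]$ is fixed by normalization and all other entries
vanish. These kernels obey Eq.~(\ref{db}).

Take $w_k=k^{-b}/2$ with $0\le b\le1/2$, which gives an irreducible
kernel, and put $k_*=\lambda^{-1/(1-b)}\le\lambda^{-2}$. For $k\ge k_*$
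we have $2\lambda kw_k\ge1$, so $x_k=1$. The small classes then have
$x_m\ge c\lambda k_*^{2-\gamma}$. Conversely, let $X=\max_{m\le D}x_m$.
For $D<k<k_*/4$ we have $x_k\le x_k/2+2\lambda kX$, that is,
$x_k\le4\lambda kX$. It follows that
\[
  X\le2\lambda D\Big[X+8\lambda X\sum_{k<k_*/4}kq_k+2\sum_{k\ge k_*/4}q_k\Big].
\]
As $\lambda^2\sum_{k<\lambda^{-2}}kq_k\to0$, this gives
$X\le C\lambda k_*^{2-\gamma}$. The classes above $k_*/4$ have density
at most $Ck_*^{1-\gamma}\le C\lambda k_*^{2-\gamma}$. Therefore
$R(\lambda)\asymp\lambda k_*^{2-\gamma}$, and
\begin{equation}
  \beta=1+\frac{\gamma-2}{1-b}.
\end{equation}
This covers $[\gamma-1,2\gamma-3]$ and proves (iii). For $b=0$, the
solution with $\mu=\lambda/15$ has $x_k=1$ for $k\ge30/\lambda$. By
Eq.~(\ref{sandwich}), $\rho\ge c\lambda^{\gamma-1}$, which settles the
supremum in (iv).

It remains to prove Eq.~(\ref{inf}). For $\gamma>3$ the lower bound is
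contained in Eq.~(\ref{universal}). For $\gamma\le3$ we gain a logarithm
by showing that a positive fraction of the hubs belong to chains with
$\ell=1$. As in Ref.~\cite{bpv}, we look at paths of two steps. Let
$K=2000\lambda^{-2}L$. Since $\fluck=\infty$, we can fix a constant $J$
such that the classes $H=[K,JK]$ satisfy $\sum_{k\in H}(k-1)q_k\ge4$.
From a node with degree in $H$, follow each of its $k-1$ forward links
and then one further link. Count the endpoint as an offspring if its
degree is in $H$. The survival probability of this branching process is
the maximal solution of
\[
  s_k=1-[1-(\bP^2s)_k]^{k-1},\qquad k\in H,
\]
with $s=0$ outside $H$. We claim that $B=\{k\in H:s_k<1/2\}$ satisfies
\begin{equation}
  \sum_{k\in B}(k-1)q_k<2.
  \label{bad}
\end{equation}
The matrix $W_{kk'}=(k-1)(\bP^2)_{kk'}$ on $B$ is symmetric with respect
to the weights $q_k/(k-1)$. Take the trial vector $f_k=k-1$ on $B$,
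extended by zero. By Eq.~(\ref{db}) and the Cauchy--Schwarz inequality,
its Rayleigh quotient is
\[
  \frac{\sum_kq_k(\bP f)_k^2}{\sum_kq_kf_k}\ge\sum_kq_kf_k .
\]
If Eq.~(\ref{bad}) failed, $W$ would have an eigenvector $\phi\ge0$ with
eigenvalue at least 2, which we normalize by $\max\phi=1/2$. Since
$1-e^{-2u}\ge u$ on $[0,1/2]$, $\phi$ would be a subsolution. Then
$s\ge\phi$, contradicting the definition of $B$.

The classes in $H\setminus B$ thus carry at least half of
$\sum_{k\in H}(k-1)q_k\asymp K^{3-\gamma}$, so their density is at least
$cK^{1-\gamma}$. With probability at least $1/2$, a node of these
classes starts a ray on which every second node is a hub. The chain
lemma with $\ell=1$, applied to this ray together with the neighbors of
its hubs, gives $\rho\ge cK^{1-\gamma}$, as required.

For the matching upper bounds we use Eq.~(\ref{family}) with $w_k=0$ for
$k<K$ and $w_k=1$ for $k\ge K$ \cite{note_irr}. A root of degree at
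least $K$ has probability of order $K^{1-\gamma}$. From now on the root
has degree below $K$. Then so do all the nodes of its tree, no two large
nodes are adjacent, and $P(k'|k)\le2q_{k'}$. We must show that the
infection survives with probability $O(K^{1-\gamma})$.

Consider first $\gamma\le3$, with $K=\epsilon\lambda^{-2}L$ and
$\epsilon=(\gamma-2)/2$. On an isolated star with $k$ leaves, started
from its center, the mean total time during which the center is infected
is at most $e^{\lambda^2k}$ (compare Ref.~\cite{hd2}). To see this, put
\begin{align*}
  f(m,1)&=(1+\lambda)^{\lambda k}+m\ln(1+\lambda),\\
  f(m,0)&=[1-(1+\lambda)^{-m}]f(m,1).
\end{align*}
Since $f(m,1)$ increases with $m$, one finds $\cL f(m,0)\le0$. With
$u=(\lambda k-m)\ln(1+\lambda)$ one also finds
$\cL f(m,1)\le u-e^u\le-1$. The mean time is thus at most
$f(0,1)\le e^{\lambda^2k}\le\lambda^{-\epsilon}$.

We dominate the epidemic by independent particles of two types
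\cite{note_dom}. A particle at a small node dies at rate one and creates
a particle at each neighbor at rate $\lambda$. A particle at a large
node $y$ is an SIS process on the star of $y$, started from $y$. Each of
its infected leaves creates a particle at each neighbor other than $y$
at rate $\lambda$. The mean offspring matrix $M(y,y')$ equals $\lambda$
when $y$ is small and $d(y,y')=1$. It is at most $\lambda^{2-\epsilon}$
when $y$ is large and $d(y,y')=2$, and it vanishes otherwise.

Put $a=\lambda^{1-\epsilon}$ and fix a node $z$. The sum
$\sum_{y'}M(y,y')a^{d(y',z)-d(y,z)}$ is at most $\lambda(a^{-1}+Da)$ for
small $y$, and at most
\[
  \lambda^{2-\epsilon}(a^{-2}+D+KDa^2)
\]
for large $y$. Both bounds tend to zero with $\lambda$. Hence
$\Phi(y)=\sum_za^{d(y,z)}\ge1$ satisfies $M\Phi\le\Phi/2$, and the mean
total number of particles, given the tree, is at most $2\Phi(o)$. To
bound $\Phi(o)$, let $u_k=1$ for small classes and $u_k=2ak$ for large
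ones. Because
\[
  a^2\sum_{k<K}kq_k\le Ca^2K^{3-\gamma}\ln K\to0,
\]
we have $ak(\bP u)_k\le u_k/2$ for all $k<K$. Summing over generations
gives $\Ex\,\Phi(o)<\infty$. The infection dies out almost surely, which
proves Eq.~(\ref{inf}) for $\gamma\le3$.

For $\gamma>3$ take $K=\epsilon\lambda^{-2}L^2$, with $\epsilon\le1$ to
be chosen. Following the strategy of Ref.~\cite{mvy}, we examine a ball
of logarithmic radius around the root. Put $\nu=1+4\sum_kkq_k<\infty$,
$\delta=(\gamma-3)/\ln\nu$ and $r=\lfloor\delta L\rfloor$, and let
$\eta=1/(K\nu^r)$. Let $Y_i$ be the size of the subtree of a child,
truncated at depth $i$. Let $\psi_i$ be the maximum of
$\ln\Ex\,e^{\eta Y_i}$ over the degree of its parent. Then
$\psi_0=\eta$, and $\psi_i\le\eta+(\nu-1)\psi_{i-1}$ as long as
$K\psi_{i-1}\le1$. Thus $\psi_i\le\eta\nu^i$ for $i\le r$. Except with
probability $e^{2-L^2}$, the ball of radius $r$ therefore has at most
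\[
  n=L^2/\eta\le L^4\lambda^{1-\gamma}\le\lambda^{-\gamma}
\]
nodes. Now call hubs the nodes of degree above $\lambda^{-2}/16$. As
degrees are revealed one by one, each new node is a hub with conditional
probability at most $C\lambda^{2\gamma-4}$. The first $n$ of them
include $j$ hubs with probability at most $(CL^4\lambda^{\gamma-3})^j$.
Fix $j>2\gamma/(\gamma-3)$. Except with probability
$O(\lambda^{2\gamma})$, the ball has at most $n$ nodes and at most $j$
hubs.

We next bound the lifetime of the process restricted to such a ball. The
nodes that are not hubs form a forest, whose adjacency matrix
$\mathbf A$ has norm at most $2\sqrt{\lambda^{-2}/16}=1/(2\lambda)$. The
mean evolution $e^{t(\lambda\mathbf A-1)}$ of a branching random walk on
this forest has norm at most $e^{-t/2}$. Let $\tau=4\gamma L$, and treat
the hubs as infected throughout $[0,\tau+1]$. Every arrow that they emit
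in this period starts an independent branching family in the forest, and
so does every node of the forest at time zero. Call a family
\emph{harmful} if it sends an arrow to a hub after time $\tau$, or if it
is alive at time $2\tau+1$. If no family is harmful and each hub has a
recovery mark in $[\tau,\tau+1]$, the epidemic is over at time
$2\tau+1$.

The initial families are all dead at time $\tau$ with probability at
least $1-ne^{-\tau/2}\ge1/2$. The number of harmful families started by
arrows is Poisson. Let the vector $v$ count the hub neighbors of each
node of the forest, so that $\|v\|^2\le j^2K$. A hit that occurs a time
$t$ after the start of a family falls after $\tau$ only for starting
times in an interval of length at most $1+t$. The Poisson mean is
therefore at most
\[
  \lambda^2\|v\|^2\!\int_0^\infty\!(1+t)e^{-t/2}dt
  +\lambda(\tau+1)\|v\|\sqrt n\,e^{-\tau/2},
\]
which is at most $6j^2\epsilon L^2+1$. From any state, extinction within
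time $2\tau+1$ thus has probability at least $ce^{-6j^2\epsilon L^2}$.
The mean lifetime is at most $CLe^{6j^2\epsilon L^2}$.

To reach depth $r$ the infection must cross $g+1$ consecutive levels
without hubs, where $g\ge r/(j+1)-2$. The mean number of arrows that it
sends from the first of these levels to the second is at most $n$ times
the mean lifetime. By Eq.~(\ref{path}), each arrow leads to a crossing
with probability at most $n(2\lambda)^{g-1}$. Depth $r$ is then reached
with probability at most
\[
  \exp\Big[\Big(6j^2\epsilon-\frac{\delta}{j+1}\Big)L^2+O(L)\Big].
\]
For $\epsilon$ small this is $O(\lambda^{2\gamma})$. Altogether
$\rho\le CK^{1-\gamma}$, and the proof of (iv) is complete.

In physical terms, two degree scales limit the action of correlations.
Nodes of degree well below $1/\lambda$ cannot sustain the infection
however they are wired. Nodes of degree above $\lambda^{-2}$ times a
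logarithmic factor sustain it however they are wired, because detailed
balance keeps them close to each other. These logarithmic scales,
identified for uncorrelated networks in Ref.~\cite{mvy}, thus hold for
all kernels. Correlations decide the fate of the nodes in between, and
whether the infected hubs spend their links on each other or on the rest
of the population. The minimum (\ref{inf}) requires hubs segregated at a
scale tuned to $\lambda$, and by (iii) no fixed kernel can follow it for
all $\lambda$. The exponents $\gamma-1$ and $2\gamma-3$ first appeared
as bounds for uncorrelated networks with $\gamma>3$ \cite{cd}. They turn
out to be the exact limits for all kernels and all $\gamma>2$. In
particular, uncorrelated networks with $\gamma\ge5/2$ already have the
largest possible $\beta$.

Some assumption on the small degrees is needed. If $P(1)>0$, all the
links of the nodes above some degree $D$ can be attached to leaves. The
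hubs then form finite stars and $\lambda_c\ge1/D$, even if
$\fluck=\infty$. With minimum degree three and $\gamma>3$,
Eqs.~(\ref{inf}) and (\ref{universal}) show that loops and higher-order
correlations do not enlarge the range of the prevalence in expanding
networks, up to constants. For $\gamma\le3$ they might lower the minimum
by at most a factor $L^{\gamma-1}$, and we have not decided whether they
do. Our results concern the thermodynamic limit. They do not address the
lifetime of the endemic state in finite networks, nor networks without
expansion, such as those with short links in a low-dimensional space.

\begin{thebibliography}{99}
\bibitem{note_tree} By Eq.~(\ref{db}), the law of the tree seen from a
  random link is invariant under exchange of its two ends. This is
  equivalent to mass transport \cite{al}. For the expansion, let
  $\partial Z$ be the set of outside neighbors of $Z$. The links
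  touching $Z$ number at least $3|Z|-(|Z|-1)$, and they form a forest on
  $Z\cup\partial Z$. Hence $|\partial Z|\ge|Z|$.
\bibitem{note_surv} An infection confined to a finite set dies out. In
  the other direction, the exhaustion lemma of Ref.~\cite{jlm} states
  that, on an infinite, connected, locally finite graph, an infection
  that reaches every distance with probability at least $p$ survives
  with probability at least $p$. It follows that $\rho$ is also the mean
  infected fraction of any locally converging sequence of finite
  networks, when the size is sent to infinity first and the time
  afterwards.
\bibitem{note_irr} This kernel is reducible, but the infimum is the same
  over irreducible kernels. Mixing any kernel with a fraction $\alpha$
  of the uncorrelated one makes it irreducible and preserves
  Eq.~(\ref{db}). The probability of reaching a given depth is
  continuous in $\alpha$, and $\rho$ is the infimum of these
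  probabilities. Hence $\limsup_{\alpha\to0}\rho_\alpha\le\rho_0$.
\bibitem{note_dom} Assign each infected node of the true process to the
  particle that carries the infection there at the moment it becomes
  infected. That particle uses the true recovery marks and outgoing
  arrows of the node, and all other particles use independent copies.
  Every infected node is then covered by a particle at all times.
\end{thebibliography}

\end{document}
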